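\documentclass[english,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\VV}{\mathbb V}
\newcommand{\E}{\mathbb E}
\newcommand{\del}{\partial}
\newcommand{\Eps}{\epsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\One}{\boldsymbol 1}
\newcommand{\vint}[1]{\left\langle#1\right\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\bf #1}\ \ }
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Sharp flux limitation]{Sharp Flux Limitation for a Kinetic Equation with Internal States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When run-and-tumble bacteria adapt fast and respond stiffly, the front of the population obeys a drift-diffusion equation, derived formally by Perthame, Sun, Tang and Yasuda. They conjectured that its drift stays bounded as the chemical gradient grows. We prove this in every dimension, with a bound that is optimal up to a dimensional factor. The bound requires neither regularity nor a uniform upper bound for the leading tumbling rate, and the conjecture can fail if that rate is not bounded away from zero. We also justify the limit itself, in total variation and for arbitrary initial data, with an error of optimal order.
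\end{abstract}

\maketitle

\section{Introduction}

A swimming bacterium such as {\it E. coli} compares the present chemical signal with a memory of the past, stored in the methylation level of its receptors. It postpones its next tumble when the comparison is favourable. Kinetic equations with an internal variable \cite{EO,SWOT} describe this mechanism, and a basic question is which equation they produce for the population. In the classical Keller-Segel model the drift grows linearly with the chemical gradient, whereas in the flux-limited Keller-Segel (FLKS) model it saturates \cite{HP,PVW}.

We consider the regime of fast adaptation and stiff response of Perthame, Sun, Tang and Yasuda \cite{PSTY}. The gradient is a constant vector $G\in\R^d\setminus\{0\}$, and $y\in\R$ is the gap between the equilibrium and the actual methylation levels. The velocity set $\VV$ is $[-1,1]$ for $d=1$ and the unit sphere of $\R^d$ for $d\geq2$. We write ${\rm d}v$ for its uniform probability measure and $\vint f=\int_\VV f\dd v$. In the frame of the front, the density $f_\Eps(t,x,y,v)$ solves
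\begin{equation}\label{eq:kin}
\Eps^2\del_tf_\Eps+\Eps(v-v_0)\cdot\nabla_xf_\Eps+\del_y\big((v\cdot G-y)f_\Eps\big)
=\big(\Lambda_0(y)+\Eps\Lambda_1(y)\big)\big(\vint{f_\Eps}-f_\Eps\big).
\end{equation}
Here $v_0=\iint vQ_0\dd y\dd v$, and $Q_0$ is the probability density in the kernel of
\[
T_0g=\del_y\big((v\cdot G-y)g\big)-\Lambda_0(y)\big(\vint g-g\big).
\]
Assuming that $f_\Eps$ converges, \cite[Theorem 2.2]{PSTY} formally identifies the limit as $\rho_0(t,x)Q_0(y,v)$, where
\begin{gather}
\del_t\rho_0-\nabla_x\cdot(D_{0,2}\nabla_x\rho_0)+\nabla_x\cdot(c_{0,2}\rho_0)=0,\label{eq:lim}\\
D_{0,2}=\iint(v-v_0)\otimes T_0^{-1}\big((v-v_0)Q_0\big),\qquad
c_{0,2}=\iint(v-v_0)\,T_0^{-1}\big(\Lambda_1(\vint{Q_0}-Q_0)\big).\label{eq:coef}
\end{gather}
This is an FLKS equation only if $c_{0,2}$ is bounded in $G$. That bound is conjectured in \cite{PSTY}. It is supported there by numerics and proved for constant $\Lambda_0$, in which case $|c_{0,2}|\leq\|\Lambda_1\|_\infty/\Lambda_0$. For general $\Lambda_0$, the authors propose to bound the adjoint corrector $T_0^{-1*}(v-v_0)$ in $L^\infty$.

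Rigorous limits are known in neighbouring regimes. Rousset and Samaey \cite{RS} treat internal states close to equilibrium, and Sun and Tang \cite{ST} study a pathway model in large gradients. For very fast adaptation the internal variable can be eliminated \cite{PTV,Bl}, and the FLKS equation is derived from the reduced model in \cite{PVW}. A two-velocity version of the model is studied formally and numerically in \cite{Ya}. For constant $\Lambda_0$, the variable $y$ is a run-and-tumble particle in a harmonic trap, whose stationary law is explicit \cite{GMS}. To our knowledge, the conjecture has remained open for nonconstant $\Lambda_0$.

We obtain the following results.
\begin{enumerate}
\item If $\Lambda_0\geq\lambda_1>0$, then $|c_{0,2}|\leq C_d\|\Lambda_1\|_\infty\lambda_1^{-1}(1+\lambda_1)^{-1/2}$ for every $G$. Up to the constant $C_d$, this is optimal for every $\lambda_1$.
\item The drift can be unbounded in $G$ if $\Lambda_0$ is only positive, continuous and bounded.
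\item If $\lambda_1\leq\Lambda_0\leq\lambda_2$, then $f_\Eps\to\rho_0Q_0$ for all initial data. For data supported in $|y|\leq|G|$, the error is $O(\Eps(t^{1/2}+t^{-1/2}))$ uniformly in $G$.
\end{enumerate}

Under two-sided bounds on $\Lambda_0$, the route proposed in \cite{PSTY} can be completed by Doeblin's method, in the form used for kinetic equations in \cite{CCEY,EY}. It cannot give (1), because the adjoint corrector admits no bound in terms of $\lambda_1$ alone. Our main estimate is that its oscillation {\it in the velocity variable} is nevertheless at most $C_d/\lambda_1$. The proof combines a supersolution with a comparison of exit laws, the latter in the spirit of the probabilistic treatment of kinetic boundary layers \cite{BLP}. For (3) we combine a Hilbert expansion with Nummelin's splitting \cite{Nu}; see \cite{HL} for local limit theorems over a finite state space.

Section 2 contains the two main theorems. The estimates on the equilibrium and on the adjoint corrector are proved in Section 3. Section 4 lists what remains open, and the Appendix constructs $T_0^{-1}$.

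\section{Flux Limitation and the Asymptotic Limit}

We assume that $\Lambda_0,\Lambda_1$ are Borel functions and that
\begin{equation}\label{hyp}
\Lambda_0\ \text{is locally bounded},\qquad \Lambda_0\geq\lambda_1>0,\qquad|\Lambda_1|\leq\lambda_3 .
\end{equation}
The norm $\|\cdot\|$ is the total variation, which is the $L^1$ norm for densities. Constants written $C_d$ depend only on $d$.

\subsection{Rescaling}
Set
\[
\hat G=G/|G|,\qquad w=v\cdot\hat G,\qquad z=y/|G|,\qquad a(z)=\Lambda_0(|G|z),\qquad b(z)=\Lambda_1(|G|z),
\]
and $\sigma^2=\vint{w^2}$. Then $T_0$ becomes $T_ag=\del_z((w-z)g)-a(\vint g-g)$, so $|G|$ enters only through $a$ and $b$. The adjoint of $-T_a$ is
\[
LW=(w-z)\del_zW+a(z)\big(\vint W-W\big).
\]
It generates a process $(z_t,v_t)$ in which $\dot z_t=w_t-z_t$ and the velocity is redrawn uniformly at rate $a(z_t)$. The sets $\{|z|\leq R\}$ with $R\geq1$ are invariant. If $\tau$ is the first tumbling time, then $\int_0^\tau a(z_t)\dd t$ is exponential with mean $1$.

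We use two standard facts on such processes \cite{Da}. They have the strong Markov property. They also satisfy Dynkin's formula: $W(z_t,v_t)-\int_0^tLW$ is a martingale if $W$ is bounded and absolutely continuous along runs, with $LW$ bounded.

Theorem~\ref{thm:A} provides the equilibrium $Q=Q_a$, supported in $|z|\leq1$, and the inverse $T_a^{-1}$. Write $\E_Q$ for integration against $Q$. Since $\E_Q LW=0$, taking $W=W(z)$ gives
\begin{equation}\label{eq:flux}
\E_Q[\beta(z)(w-z)]=0\qquad\text{for every bounded Borel }\beta .
\end{equation}
Orthogonal maps fixing $\hat G$ preserve the problem. Hence $v_0=\bar v\hat G$, $c_{0,2}=c\,\hat G$, and $D_{0,2}$ is symmetric. The adjoint corrector in the direction $\hat G$ is
\[
\psi(z,v)=\int_0^\infty\E_{z,v}[w_t-\bar v]\dd t .
\]
By Theorem~\ref{thm:A} it is bounded, and duality gives
\begin{equation}\label{eq:c}
c=\iint\psi\,b\,(\vint Q-Q)\dd z\dd v=\iint(\psi-\vint\psi)\,b\,(\vint Q-Q)\dd z\dd v .
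\end{equation}
For every stopping time $\theta$ of finite mean,
\begin{equation}\label{eq:stop}
\psi(z,v)=\E_{z,v}\Big[\int_0^\theta(w_t-\bar v)\dd t+\psi(z_\theta,v_\theta)\Big].
\end{equation}
To see this, apply the strong Markov property to $\int_0^\infty e^{-\alpha t}\E_{z,v}[w_t-\bar v]\dd t$, which tends uniformly to $\psi$ as $\alpha\to0$.

\subsection{The drift velocity}

\begin{thm}[Flux limitation]\label{thm:drift}
\noindent (a) Under \eqref{hyp}, for every $G\neq0$,
\begin{equation}\label{eq:main}
|c_{0,2}|\leq\frac{C_d\,\lambda_3}{\lambda_1\sqrt{1+\lambda_1}} .
\end{equation}

\noindent (b) Assume \eqref{hyp}. If $\Lambda_0,\Lambda_1$ are continuous at $0$, then $c_{0,2}\to0$ as $G\to0$. If they have finite limits at $\pm\infty$, then $c_{0,2}\cdot\hat G$ converges as $|G|\to\infty$. For every $\Lambda_0$ and $G$, there is a bounded continuous $\Lambda_1$ with $c_{0,2}\neq0$.

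\smallskip
\noindent (c) For $\Lambda_0\equiv\lambda_1$ and $\Lambda_1=-\tanh$,
\[
\lim_{|G|\to\infty}|c_{0,2}|\geq\frac{\sigma^2}{\sqrt3\,\lambda_1\sqrt{1+\lambda_1}} .
\]

\noindent (d) There are strictly positive, bounded, continuous $\Lambda_0,\Lambda_1$ for which $\sup_G|c_{0,2}|=\infty$.
\end{thm}

\begin{rmk}
Only the values of $\Lambda_0,\Lambda_1$ on $[-|G|,|G|]$ enter $c_{0,2}$. Thus \eqref{eq:main} applies to any positive continuous $\Lambda_0$, with $\lambda_1$ its minimum on that interval. For large $\lambda_1$ it improves the bound of \cite{PSTY} even when $\Lambda_0$ is constant.
\end{rmk}

\begin{proof}
\noindent (a) By \eqref{eq:c} and Theorem~\ref{thm:psi}(a),(b),
\[
|c|\leq\lambda_3\,\sup|\psi-\vint\psi|\;\|Q-\vint Q\|\leq\frac{C_d\lambda_3}{\lambda_1}\min\{2,\lambda_1^{-1/2}\},
\]
and $\min\{2,\lambda_1^{-1/2}\}\leq\sqrt5\,(1+\lambda_1)^{-1/2}$.

\smallskip
\noindent (b) Suppose that $a_n\to a$ and $b_n\to b$ almost everywhere, that both sequences are uniformly bounded, and that $a_n\geq\lambda_1$. The first identity in \eqref{eq:pert} and dominated convergence give $Q_{a_n}\to Q_a$ in $L^1$. Hence $R_n=b_n(\vint{Q_{a_n}}-Q_{a_n})$ converges in $L^1$ to $R=b(\vint{Q_a}-Q_a)$. By \eqref{eq:inv} and the second identity in \eqref{eq:pert}, $T_{a_n}^{-1}R_n\to T_a^{-1}R$. So the drifts converge.

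As $|G|\to\infty$, the functions $a,b$ converge to step functions, which gives the limit at infinity. As $G\to0$ they converge to constants. For a constant rate $a\equiv\lambda$ we have $\bar v=0$ and $\psi=w/\lambda$, so \eqref{eq:c} and \eqref{eq:flux} give
\begin{equation}\label{eq:const}
c=-\lambda^{-1}\E_Q[b(z)z].
\end{equation}
This vanishes when $b$ is constant.

For the last assertion, put $F=\vint\psi$ and write $c=-\int b\,\Gamma\dd z$ with $\Gamma=\int(\psi-F)Q\dd v$. By \eqref{eq:stop} at the first tumble,
\[
\psi(z,v)=(w-\bar v)\E_{z,v}\tau+\E_{z,v}F(z_\tau).
\]
Thus $\psi$ is continuous along runs, that is, in $z$ for $z\neq w$. By dominated convergence $F$ is continuous on $[-1,1]$. Now $z_\tau$ lies between $z$ and $w$, $\E\tau\geq1/\sup_{[-1,1]}a$, and $\bar v<1$ by Theorem~\ref{thm:psi}(a). Hence there are $\delta,c_0>0$ such that $\psi-F\geq c_0$ for $z,w\in[1-\delta,1]$. By \eqref{eq:flux},
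\[
\delta\int_{w<1-\delta}Q\dd v\leq\int(1-w)Q\dd v=(1-z)\vint Q .
\]
Therefore $\Gamma\geq c_0\vint Q/2$ near $z=1$. Moreover $Q$ charges every neighbourhood of $z=1$, since a tumble to $w$ close to $1$ followed by a long run has positive probability. So $c\neq0$ for any continuous $b\geq0$ supported close enough to $1$ with $b(1)>0$.

\smallskip
\noindent (c) Write $\lambda=\lambda_1$. By the proof of (b) and \eqref{eq:const}, the limit is $\lambda^{-1}\E_Q|z|$. The $v$-marginal of $Q$ is uniform, so \eqref{eq:mom} below gives $\E_Qz^2=\sigma^2/(1+\lambda)$. Next,
\[
L(\lambda z^4/4+z^3w)=-\lambda z^4+3z^2w(w-z).
\]
With \eqref{eq:flux} this gives $(\lambda+3)\E_Qz^4=3\E_Q[z^2w^2]\leq3\E_Qz^2$. By H\"older's inequality,
\[
\E_Q|z|\geq\frac{(\E_Qz^2)^{3/2}}{(\E_Qz^4)^{1/2}}\geq\frac{\sigma^2}{\sqrt{3(1+\lambda)}} .
\]

\noindent (d) Take $\Lambda_1=1-\tanh$. We build an even $\Lambda_0$ and radii $r_n\to\infty$ inductively, starting with $\Lambda_0=1$ on $[0,r_1]$, $r_1=1$. Given $\Lambda_0$ on $[0,r_{n-1}]$, interpolate linearly to the value $1/n$ at $r_{n-1}+1$, and continue provisionally by $1/n$. As in (b) and (c), the drift of this rate tends, as $|G|\to\infty$, to a limit not smaller than $n\sigma^2/\sqrt6$. Choose $r_n>r_{n-1}+1$ so that $c\geq n\sigma^2/3$ at $|G|=r_n$. Later changes of $\Lambda_0$ on $|y|>r_n$ do not affect this value.
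\end{proof}

\subsection{Convergence}
For measure data, the solution of \eqref{eq:kin} is understood as the law of the associated process.

\begin{thm}[The limit]\label{thm:limit}
Assume \eqref{hyp} and $\Lambda_0\leq\lambda_2$. There is $C=C(d,\lambda_1,\lambda_2,\lambda_3)$ such that the following holds for every $G\neq0$. We have $C^{-1}{\rm Id}\leq D_{0,2}\leq C\,{\rm Id}$. Let $0<\Eps\leq\min\{1,\lambda_1/(2\lambda_3)\}$, and let $f_\Eps$ start from a probability measure $f^{in}$ on $\R^d\times\R\times\VV$. Let $\rho_0$ solve \eqref{eq:lim}, starting from the $x$-marginal of $f^{in}$. Then, for all $t>0$,
\begin{equation}\label{eq:rate}
\|f_\Eps(t)-\rho_0(t)Q_0\|\leq C\int\min\Big\{1,\ \Eps\sqrt t+\frac{\Eps}{\sqrt t}\Big(1+\ln_+\frac{|y|}{|G|}\Big)\Big\}\dd f^{in}.
\end{equation}
In particular, $f_\Eps(t)\to\rho_0(t)Q_0$ for every $f^{in}$. If $f^{in}$ is independent of $\Eps$ and supported in $|y|\leq|G|$, then
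\[
\liminf_{\Eps\to0}\Eps^{-1}\|f_\Eps(t)-\rho_0(t)Q_0\|\geq|c_{0,2}| ,
\]
so the order $\Eps$ is optimal whenever $c_{0,2}\neq0$.
\end{thm}

We first work in microscopic variables, with $\Omega=[-2,2]\times\VV$. Let $v_a,D_a$ be the mean velocity and the diffusion matrix associated with a rate $a$. Let $S(t)$ be the semigroup of
\begin{equation}\label{eq:micro}
\del_tf+(v-v_a)\cdot\nabla_xf+T_af=0
\end{equation}
on measures on $\R^d\times\Omega$. It is a contraction and commutes with translations in $x$. Let $\Pi f$ be the $x$-marginal of $f$, and let $H(t)$ be the convolution in $x$ with the centred Gaussian of covariance $2tD_a$.

\begin{lem}\label{lem:llt}
Let $\lambda_1\leq a\leq\lambda_2$. With $C=C(d,\lambda_1,\lambda_2)$, we have $C^{-1}{\rm Id}\leq D_a\leq C\,{\rm Id}$ and
\[
\|S(t)f-(H(t)\Pi f)\,Q_a\|\leq Ct^{-1/2}
\]
for every probability measure $f$ on $\R^d\times\Omega$ and every $t>0$.
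\end{lem}

\begin{proof}
It suffices to consider large $t$.

\step{A smooth component} We use the submersion argument familiar from switched flows \cite{BLMZ}. Consider the paths with exactly four tumbles in $[0,5]$, at times $t_j$ with $|t_j-j|<\delta$, and with new velocities $v^1,\dots,v^4$. Their density in these variables is at least $\lambda_1^4e^{-5\lambda_2}$. Up to a translation independent of $(v^1,v^2,v^3)$, the final value of $(x,z)$ is
\[
\Big(\sum_{j=1}^3(t_{j+1}-t_j)v^j,\ \sum_{j=1}^3(e^{t_{j+1}-5}-e^{t_j-5})\,v^j\cdot\hat G\Big).
\]
For $t_j=j$, this map $\VV^3\to\R^{d+1}$ is a submersion at $(0,0,0)$ if $d=1$, and at $(u,u,\hat G)$ with $u\perp\hat G$ if $d\geq2$. Indeed, moving $v^1$ and $v^2$ along $\hat G$ spans $\R\hat G\times\R$, and moving $v^3$ spans $\hat G^\perp\times\{0\}$.

By the implicit function theorem, for small $\delta$ the image of ${\rm d}v^1{\rm d}v^2{\rm d}v^3$ dominates a fixed multiple of Lebesgue measure on a fixed product of a ball $B$ and an interval. Choose a probability density $\chi=\chi_0^2$ with $\chi_0\in C_c^\infty(B)$. We obtain
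\[
S(5)=\kappa_1\,\chi*S'+(1-\kappa_1)S'',
\]
where $\kappa_1=\kappa_1(d,\lambda_1,\lambda_2)\in(0,1)$, and $S',S''$ preserve probability measures and commute with translations in $x$. Hence, with operators $S_{n,j}$ of the same kind,
\begin{equation}\label{eq:binom}
S(5n)=\sum_{j=0}^n\binom nj\kappa_1^j(1-\kappa_1)^{n-j}\,\chi^{*j}*S_{n,j}.
\end{equation}

We now use the classical Fisher information argument. If $\xi_1,\dots,\xi_j$ are independent with density $\chi$, then for bounded $\varphi$,
\[
\int\varphi\,\nabla\chi^{*j}=\E\Big[\varphi(\xi_1+\dots+\xi_j)\,\frac1j\sum_{i=1}^j\frac{\nabla\chi}{\chi}(\xi_i)\Big].
\]
The summands are independent, centred and square integrable, so $\|\nabla\chi^{*j}\|\leq Cj^{-1/2}$. Splitting $\chi^{*j}$ into four factors gives $\|\nabla^k\chi^{*j}\|\leq Cj^{-k/2}$ for $k\leq4\leq j$. By Chebyshev's inequality, the terms $j<\kappa_1n/2$ in \eqref{eq:binom} have total weight at most $C/n$. Since $S(t)=S(t-5n)S(5n)$, every probability measure $f$ satisfies
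\begin{equation}\label{eq:smooth}
S(t)f=g+g',\qquad\|g'\|\leq C/t,\qquad\|\nabla_x^kg\|\leq Ct^{-k/2}\quad(0\leq k\leq4).
\end{equation}

\step{Ellipticity} The upper bound on $D_a$ follows from \eqref{eq:inv}. Start the process from $\delta_0\otimes Q_a$ and fix a unit vector $\xi$. By \eqref{eq:binom}, the variance of $\xi\cdot x$ at time $5n$ is at least $\kappa_1n$ times its variance under $\chi$. The same variance equals
\[
2\int_0^{5n}(5n-t)\iint\xi\cdot(v-v_a)\;e^{-tT_a}\big(\xi\cdot(v-v_a)Q_a\big)\dd z\dd v\dd t=10n\,\xi\cdot D_a\xi+O(1).
\]
Letting $n\to\infty$ gives the lower bound.

\step{Data smooth in $x$} Let $g$ have $x$-derivatives of finite norm up to order four. Put $\rho=H(t)\Pi g$ and
\[
h_i=T_a^{-1}\big((v-v_a)_iQ_a\big),\qquad h_{ij}=T_a^{-1}\big((v-v_a)_ih_j-(D_a)_{ij}Q_a\big).
\]
Both sources have zero mean. With summation over repeated indices, the function
\[
\rho Q_a-h_i\del_i\rho+h_{ij}\del_{ij}\rho
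\]
solves \eqref{eq:micro} up to the remainder $-h_i\del_i\del_t\rho+h_{ij}\del_{ij}\del_t\rho+(v-v_a)_kh_{ij}\del_{ijk}\rho$.

Next, $r=g-(\Pi g)Q_a$ has zero mass on $\Omega$ for each $x$. The function $e^{-tT_a}r$ solves \eqref{eq:micro} up to $(v-v_a)\cdot\nabla_xe^{-tT_a}r$, whose norm is at most $Ce^{-\gamma t}\|\nabla_xg\|$ by \eqref{eq:gap}. Adding the two approximate solutions and using Duhamel's formula, we get
\begin{equation}\label{eq:hilbert}
\|S(t)g-(H(t)\Pi g)Q_a\|\leq C\big(e^{-\gamma t}\|g\|+\|\nabla_xg\|+\|\nabla_x^2g\|+t\|\nabla_x^3g\|+t\|\nabla_x^4g\|\big).
\end{equation}

\step{General data} By \eqref{eq:smooth} and \eqref{eq:hilbert}, both used at time $t/2$, the measure $S(t)f$ is within $Ct^{-1/2}$ of $\big(H(t/2)\Pi S(t/2)f\big)Q_a$. By translation invariance,
\[
H(t/2)\Pi S(t/2)f=\Pi S(t/2)H(t/2)f .
\]
Ellipticity gives $\|\nabla_x^kH(t/2)f\|\leq Ct^{-k/2}$. So \eqref{eq:hilbert} with $g=H(t/2)f$ shows that this marginal is within $Ct^{-1/2}$ of $H(t)\Pi f$.
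\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The bounds on $D_{0,2}=D_a$ are in Lemma~\ref{lem:llt}. The rate $a_\Eps=a+\Eps b$ lies between $\lambda_1/2$ and $\lambda_2+\lambda_1/2$. By \eqref{eq:inv} and \eqref{eq:pert},
\begin{equation}\label{eq:exp}
\|Q_{a_\Eps}-Q_a\|+|D_{a_\Eps}-D_a|\leq C\Eps,\qquad|v_{a_\Eps}-v_0-\Eps c_{0,2}|\leq C\Eps^2 .
\end{equation}

By linearity and translation invariance, it suffices to prove \eqref{eq:rate} for a Dirac mass at $(0,y,v)$. Set $s=t/\Eps^2$ and $s_0=\ln_+(|y|/|G|)$. Then $f_\Eps(t)$ is the law of $(\Eps X_s,|G|z_s,v_s)$, where the process has rate $a_\Eps$ and $X_s=\int_0^s(v_r-v_0)\dd r$, with $v_0$ the front velocity. We may assume $\sqrt s\geq2(1+s_0)$, since otherwise \eqref{eq:rate} is trivial. In particular $s\geq2s_0$.

At time $s_0$ we have $|z_{s_0}|\leq2$ and $|X_{s_0}|\leq2s_0$. Apply Lemma~\ref{lem:llt} from that time on, and use \eqref{eq:exp}. The law of $(X_s,z_s,v_s)$ is then within $Cs^{-1/2}$ of a mixture of measures $\mathcal N(m,\Sigma)\otimes Q_{a_\Eps}$, where $\mathcal N$ denotes a Gaussian law and
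\[
|m-\Eps s\,c_{0,2}|\leq C(s_0+\Eps^2s),\qquad|\Sigma-2sD_{0,2}|\leq C(s_0+\Eps s).
\]
In the same variables, $\rho_0(t)$ is $\mathcal N(\Eps s\,c_{0,2},2sD_{0,2})$. For covariances bounded below by $C^{-1}s\,{\rm Id}$, differentiation along a segment of parameters gives
\[
\|\mathcal N(m,\Sigma)-\mathcal N(m',\Sigma')\|\leq C\big(s^{-1/2}|m-m'|+s^{-1}|\Sigma-\Sigma'|\big).
\]
The total error is therefore at most $C\big((1+s_0)s^{-1/2}+\Eps^2\sqrt s+\Eps\big)$. Since $2\leq t^{1/2}+t^{-1/2}$, this proves \eqref{eq:rate}. Convergence for every $f^{in}$ follows by dominated convergence.

Finally, let $f^{in}$ be supported in $|y|\leq|G|$. By \eqref{eq:gap} and \eqref{eq:exp}, the mean velocity of $f_\Eps(t)$ is $v_0+\Eps c_{0,2}+O(\Eps^2)$, while that of $\rho_0Q_0$ is $v_0$. As $|v|\leq1$, the lower bound follows.
\end{proof}

\section{Properties of $Q_0$ and of the Adjoint Corrector}

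In this section the process lives on $[-1,1]\times\VV$. The rate is bounded, so that $\psi$ exists, but its supremum enters none of the upper bounds.

\begin{thm}\label{thm:psi}
Let $a$ be a bounded Borel function with $a\geq\lambda_1>0$.

\smallskip
\noindent (a) We have $\bar v^2\leq(1+\lambda_1)^{-1}$ and $\|Q-\vint Q\|\leq\min\{2,\lambda_1^{-1/2}\}$.

\smallskip
\noindent (b) For all $z\in[-1,1]$ and $v,v'\in\VV$, we have $|\psi(z,v)-\psi(z,v')|\leq C_d/\lambda_1$.

\smallskip
\noindent (c) There are rates $a\geq1$, with $\sup a$ arbitrarily large, such that the oscillation of $\psi$ on $[-1,1]\times\VV$ is at least $C_d^{-1}\sqrt{\sup a}-3$.
\end{thm}

\begin{proof}
We prove (a) first. We then estimate the excursions of $z_t$ above a level $\ell\geq0$ and the law of the velocity with which they end. Parts (b) and (c) follow from these estimates.

\step{Second moment} We have $L\big(\int_0^zra(r)\dd r+zw\big)=w(w-z)-az^2$. With \eqref{eq:flux},
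\begin{equation}\label{eq:mom}
\E_Q[(1+a)z^2]=\E_Qw^2\leq1 .
\end{equation}
Since $\bar v=\E_Qz$, the bound on $\bar v$ follows.

\step{Entropy production} Extend $Q$ by zero outside $|z|\leq1$. For almost every $v$, the flux $J=(w-z)Q$ belongs to $W^{1,1}(\R)$, with $\del_zJ=a(\vint Q-Q)$. It vanishes at $z=w$, because $Q(\cdot,v)$ is integrable.

Define a convex function by $\Phi(0)=0$ and $\Phi'(q)=\max\{-n,\min\{\ln q,n\}\}$. Then $q\Phi'(q)-\Phi(q)=\int_0^qr\Phi''(r)\dd r\leq q$. For $z\neq w$,
\[
\del_z\big((w-z)\Phi(Q)\big)=a(\vint Q-Q)\Phi'(Q)+Q\Phi'(Q)-\Phi(Q).
\]
Since $|(w-z)\Phi(Q)|\leq n|J|$, the left side integrates to zero on each side of $w$. Using also $\vint{Q-\vint Q}=0$, we obtain
\[
\iint a\,(Q-\vint Q)\big(\Phi'(Q)-\Phi'(\vint Q)\big)\dd z\dd v\leq1 .
\]
Let $n\to\infty$ by Fatou's lemma, and use $(q-q')(\ln q-\ln q')\geq2(q-q')^2/(q+q')$. By the Cauchy-Schwarz inequality,
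\[
\|Q-\vint Q\|^2\leq2\iint\frac{(Q-\vint Q)^2}{Q+\vint Q}\dd z\dd v\leq\frac1{\lambda_1}.
\]
The bound by $2$ is trivial, so (a) is proved.

\step{Excursions} Let $A(z)=\int_0^za$, and fix $0\leq\ell\leq z\leq1$. The time $\tau_\ell=\inf\{t\geq0:z_t<\ell\}$ has finite mean by \eqref{eq:doeblin}. At that time $z_{\tau_\ell}=\ell$ and $w_{\tau_\ell}<\ell$. Since $L(A+w)=-az$,
\begin{equation}\label{eq:E1}
\E_{z,v}\int_0^{\tau_\ell}a(z_t)z_t\dd t=A(z)-A(\ell)+w-\E_{z,v}w_{\tau_\ell}.
\end{equation}
This gives no control of the time spent near $z=0$, for which we need a second estimate. Put $w_-=\max\{-w,0\}$ and $p=\vint{w_-^2}=\sigma^2/2$. We claim that every bounded Borel function $g\geq0$ on $[-1,1]$ satisfies
\begin{equation}\label{eq:E2}
\E_{z,v}\int_0^{\tau_\ell}g(z_t)\dd t\leq\frac{10}{p^2}\big(1+A(z)-A(\ell)\big)\big(\|g\|_{L^1}+N_g\big),\qquad N_g=\sup\frac ga .
\end{equation}

\step{A supersolution} For a bounded Borel function $\vartheta\geq0$ on $[-1,1]$, set
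\[
\Theta(z,v)=\E_{z,v}\Big[\int_0^\tau g(z_t)\dd t+(1-w_-^2)\,\vartheta(z_\tau)\Big],
\]
where $\tau$ is the first tumbling time. The first term is at most $N_g$. The map $\vartheta\mapsto\vint\Theta$ is a contraction of ratio $1-p$ in the supremum norm. From now on $\vartheta$ is its fixed point, so that
\[
\vartheta=\vint\Theta,\qquad0\leq\vartheta\leq N_g/p,\qquad0\leq\Theta\leq2N_g/p .
\]
Writing the expectation as an integral along the run, we see that $\Theta$ is absolutely continuous along runs and that
\begin{equation}\label{eq:Theta}
(w-z)\del_z\Theta=a\Theta-g-(1-w_-^2)a\vartheta,\qquad\text{that is,}\qquad L\Theta=-g+w_-^2\,a\vartheta .
\end{equation}

The essential point is that $a\vartheta$ is bounded in $L^1$, however large $a$ may be. For fixed $v$, the function $(w-z)\Theta$ is Lipschitz on $[-1,1]$ by \eqref{eq:Theta}. It is nonnegative at $z=-1$ and nonpositive at $z=1$. Its derivative $a\Theta-g-(1-w_-^2)a\vartheta-\Theta$ therefore has a nonpositive integral. Averaging in $v$ gives
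\[
p\int_{-1}^1a\vartheta\dd z\leq\|g\|_{L^1}+\int_{-1}^1\vartheta\dd z\leq\|g\|_{L^1}+\frac{2N_g}p .
\]
Hence both $\Theta$ and $\varphi(z)=\int_z^1a\vartheta$ take values in $[0,M]$, with $M=2p^{-2}(\|g\|_{L^1}+N_g)$. Define
\[
W(z,v)=\Theta(z,v)+\varphi(z)(w-z)+\int_\ell^z(1+a(r))\varphi(r)\dd r .
\]
Applying $L$ to the last two terms gives $\varphi'(w-z)^2-az\varphi$. For $z\geq0$ we have $(w-z)^2\geq w_-^2$, and so
\[
LW=-g+a\vartheta\big(w_-^2-(w-z)^2\big)-az\varphi\leq-g .
\]
Moreover $W(z,v)\leq M(3+A(z)-A(\ell))$ and $W(\ell,\cdot)\geq-2M$. Dynkin's formula now gives \eqref{eq:E2}.

\step{Comparison of two levels} Put $\phi=\psi+z$, which has the same oscillation in $v$ as $\psi$. Since $\dot z_t=w_t-z_t$, identity \eqref{eq:stop} becomes
\begin{equation}\label{eq:phi}
\phi(z,v)=\E_{z,v}\Big[\int_0^{\tau_\ell}(z_t-\bar v)\dd t+\phi(\ell,v_{\tau_\ell})\Big].
\end{equation}
For $z\geq0$,
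\[
|z-\bar v|\leq\frac2{\lambda_1}a(z)z+g(z),\qquad g(z)=(|\bar v|-z)_+\One_{z\geq0}.
\]
By (a), $\|g\|_{L^1}=\bar v^2/2\leq1/(2\lambda_1)$ and $N_g\leq1/\lambda_1$. Thus \eqref{eq:E1} and \eqref{eq:E2} imply
\begin{equation}\label{eq:levels}
\big|\phi(z,v)-\E_{z,v}\phi(\ell,v_{\tau_\ell})\big|\leq K:=\frac{6+30p^{-2}}{\lambda_1}\qquad\text{if }A(z)-A(\ell)\leq1 .
\end{equation}

\step{The exit velocity} Suppose that either
\[
\text{(i)}\ \ A(z)-A(\ell)=1,\qquad\text{or}\qquad\text{(ii)}\ \ z=\ell=0\ \text{ and }\ w\geq0 .
\]
We claim that the law of $v_{\tau_\ell}$ dominates
\[
\nu({\rm d}v')=(1-e^{-1/2})\,e^{-2/|w'|}\,\One_{w'<0}\dd v',
\]
whose mass $\kappa\in(0,1)$ depends only on $d$.

With probability $1-e^{-1/2}$ we have $\int_0^\tau a(z_t)\dd t<1/2$. On this event $|A(z_t)-A(z)|<1$ for $t\leq\tau$, because $|\dot z_t|\leq2$. In both cases the first run therefore stays in $[\ell,1]$, and $A(z_\tau)-A(\ell)<2$. If the new velocity satisfies $w'<0$, then $\frac{\rm d}{{\rm d}t}A(z_t)\leq-|w'|a(z_t)$ until the level $\ell$ is reached. The integral of the rate up to that moment is at most $2/|w'|$. So the cell exits without another tumble with probability at least $e^{-2/|w'|}$, which proves the claim.

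\step{Oscillation in velocity} If two probability measures on a set both dominate $\nu$, then their integrals of a function differ by at most $1-\kappa$ times its oscillation on that set.

Let $\omega_+$ and $\omega_-$ be the oscillations of $\phi(0,\cdot)$ on $\{w\geq0\}$ and $\{w\leq0\}$. Case (ii) and \eqref{eq:levels} give
\[
\omega_+\leq2K+(1-\kappa)\omega_- .
\]
The reflection $(z,v)\mapsto(-z,-v)$ replaces $a$ by $a(-\cdot)$ and preserves the hypotheses. So the same inequality holds with $\omega_+$ and $\omega_-$ exchanged. Hence $\omega_\pm\leq2K/\kappa$.

Now let $\omega(z)=\osc_v\phi(z,\cdot)$ and $\omega^*=\sup_{0\leq z\leq1}\omega(z)$, which is finite because $\psi$ is bounded. If $0\leq A(z)\leq1$, then \eqref{eq:levels} with $\ell=0$ gives
\[
\omega(z)\leq2K+\omega_-\leq4K/\kappa .
\]
If $A(z)>1$, choose $\ell>0$ with $A(\ell)=A(z)-1$. Case (i) and \eqref{eq:levels} give
\[
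\omega(z)\leq2K+(1-\kappa)\omega(\ell)\leq2K+(1-\kappa)\omega^* .
\]
Taking the supremum, we find $\omega^*\leq4K/\kappa$. Negative $z$ are treated by reflection, and (b) is proved.

\step{The corrector itself can be large} Let $\delta=p^2/40$ and $N\geq2$. Take $a=N^2/\delta$ for $|z|<\delta/N$ and $a=1$ elsewhere. Then $\bar v=0$ by symmetry, and $N\leq A(1)\leq N+1$. The function $g=az\One_{0\leq z<\delta/N}$ satisfies $\|g\|_{L^1}+N_g\leq\delta$. By \eqref{eq:E2},
\[
\E_{1,v}\int_0^{\tau_0}g(z_t)\dd t\leq10p^{-2}(N+2)\delta\leq N/2 .
\]
Since $z\geq az-g$ for $z\geq0$, identity \eqref{eq:E1} gives $\E_{1,v}\int_0^{\tau_0}z_t\dd t\geq N/2-2$. By \eqref{eq:phi}, the oscillation of $\psi$ is at least $N/2-3$. As $N=\sqrt{\delta\sup a}$, this proves (c).
\end{proof}

\section{Conclusion}

Fast adaptation and stiff response lead to a flux-limited equation for every locally bounded tumbling rate that stays away from zero. Up to a factor depending on the dimension, no rate $\Lambda_0\geq\lambda_1$ allows a larger drift than the constant rate $\lambda_1$ does in steep gradients.

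We have not determined the best constant in \eqref{eq:main}. In particular, we do not know whether the inequality $|c_{0,2}|\leq\lambda_3/\lambda_1$, valid for constant rates, holds for all rates with no additional factor. The constant in Theorem~\ref{thm:limit} depends on $\lambda_2$. As in \cite{PSTY}, the gradient is uniform, and a signal produced by the cells is not treated.

\appendix
\section{Well-posedness of the Corrector Equation}

Recall that $\Omega=[-2,2]\times\VV$. The semigroup $e^{-tT_a}$ describes the evolution of the law of $(z_t,v_t)$. On $L^1(\Omega)$ its generator is a bounded perturbation of the transport operator, so its domain does not depend on $a$.

\begin{thm}\label{thm:A}
Let $a$ be Borel with $0<\lambda_1\leq a\leq\lambda_2$ on $[-2,2]$. There are $C,\gamma>0$, depending only on $d,\lambda_1,\lambda_2$, such that
\begin{equation}\label{eq:gap}
\|e^{-tT_a}m\|\leq Ce^{-\gamma t}\|m\|\qquad\text{for every measure $m$ of zero mass on }\Omega .
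\end{equation}
There is a unique invariant probability measure. It has a density $Q_a$, supported in $|z|\leq1$. For $R\in L^1(\Omega)$ of zero mean, the unique solution of $T_ah=R$ with zero mean is
\begin{equation}\label{eq:inv}
T_a^{-1}R=\int_0^\infty e^{-tT_a}R\dd t,\qquad\text{and}\qquad\|T_a^{-1}R\|\leq C\|R\| .
\end{equation}
If $a'$ is a second such rate and $h=T_a^{-1}R$, then
\begin{equation}\label{eq:pert}
Q_{a'}-Q_a=T_{a'}^{-1}\big((a'-a)(\vint{Q_a}-Q_a)\big),\qquad
T_{a'}^{-1}R-h=T_{a'}^{-1}\big((a'-a)(\vint h-h)\big).
\end{equation}
\end{thm}

\begin{proof}
Consider the paths with exactly two tumbles in $[0,5]$, at times $t_1\in[0,1]$ and $t_2\in[4.9,5]$, with new velocities $v^1,v^2$. Their density in these variables is at least $\lambda_1^2e^{-5\lambda_2}$. For such a path,
\[
v_5=v^2,\qquad z_5=\alpha w^1+\beta,\qquad\alpha=e^{t_2-5}-e^{t_1-5}\in[0.88,1].
\]
Here $\beta$ is independent of $v^1$, and $|\beta|\leq1-\alpha+e^{-5}\leq0.13$. Each value $|z_5|\leq1/4$ is thus attained for some $|w^1|<1/2$, where the density of $w^1$ is at least a constant $m_d>0$. Hence, from every initial state,
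\begin{equation}\label{eq:doeblin}
\text{law of }(z_5,v_5)\ \geq\ 0.1\,m_d\,\lambda_1^2e^{-5\lambda_2}\,\One_{|z|\leq1/4}\dd z\dd v .
\end{equation}
This is Doeblin's condition. If $\kappa_0$ is the mass of the right side, then $e^{-5T_a}$ contracts measures of zero mass by the factor $1-\kappa_0$. This gives \eqref{eq:gap} and a unique invariant probability measure, which attracts all others in total variation.

The densities supported in $|z|\leq1$ form a closed invariant set, so the invariant measure is one of them. Formula \eqref{eq:inv} and the uniqueness of $h$ follow from \eqref{eq:gap}. Finally, \eqref{eq:pert} follows from $T_{a'}g=T_ag-(a'-a)(\vint g-g)$.
\end{proof}

\end{document}
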